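\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Kos}{Kos}
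\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}[1]{\mathsf{Cell}(#1)}
\newcommand{\Cont}{\mathrm C}
\newcommand{\Rep}{\mathrm R}
\newcommand{\Kth}{\mathrm K}
\newcommand{\hh}{\mathrm h}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Loc}[1]{\operatorname{Loc}\langle #1\rangle}
\newcommand{\LocN}[1]{\operatorname{Loc}_{G/N}\langle #1\rangle}
\newcommand{\Thick}[1]{\operatorname{Thick}\langle #1\rangle}
\newcommand{\kos}{/\!\!/}
\newcommand{\cT}{\mathscr T}
\newcommand{\cL}{\mathscr L}
\newcommand{\cU}{\mathscr U}
\newcommand{\cX}{\mathscr X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stratification beyond tensor ideals]{Stratification in equivariant Kasparov theory beyond tensor ideals}
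\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stratification theorem of Dell'Ambrogio and Martos classifies the localizing tensor ideals in the equivariant bootstrap category of certain finite groups. We remove the restriction to tensor ideals. For every finite nilpotent group we classify all localizing subcategories, and all thick subcategories of compact objects, by supports in the spectrum of the representation ring of the Drinfeld double. For every other finite group we show that neither lattice is distributive, so that no classification by subsets exists. Both statements are cases of one necessary and sufficient criterion, which we prove for all compact Lie groups and relative to an arbitrary closed normal subgroup.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection*{Cell algebras and tt-geometry}
Let $G$ be a compact Lie group. The Kasparov category $\KK^G$ of separable $G$-C*-algebras is tensor triangulated and has countable coproducts \cite{MN06}. We call a triangulated subcategory \emph{localizing} if it is closed under these coproducts. The localizing subcategory generated by the orbit algebras $\Cont(G/H)$ is the category $\Cell G$ of \emph{cell algebras} \cite{Del14}. For finite~$G$ it is the equivariant bootstrap category \cite{MN24}.

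Dell'Ambrogio and Martos \cite[Thm.\,1.2]{DM24} proved that the localizing tensor ideals of $\Cell G$ correspond to the subsets of the spectrum of the representation ring $\Rep(G)$, provided that $G$ is finite and its nontrivial elements have prime order. They conjectured the same for all finite groups. They also observed that this would follow from the stratification theorem of Barthel--Castellana--Heard--Naumann--Pol \cite{BCHNP}, given an identification of cell algebras with modules over equivariant K-theory. Such an identification is explained in a recent note of Bunke and D\"unzinger~\cite{BD26}.

\subsection*{Stratification without the tensor product}
These results tell us when an algebra $B$ can be built from the tensor products of~$A$ with arbitrary cell algebras. They do not tell us when $B$ can be built from $A$ itself by suspensions, mapping cones and countable sums. The latter is a question about localizing subcategories, and already for $G=\bbZ/2$ some of these are not ideals. (The bijection displayed in \cite[Thm.\,1.2]{DM24} is worded in terms of localizing subcategories, but by the definition of stratification used there it concerns ideals.) The distinction disappears when the tensor unit generates, as for the trivial group~\cite{Del11}. For finite groups it is accessible through algebraic models after rationalizing~\cite{BDM24} or inverting~$|G|$~\cite{MN24}. Our goal is to settle the integral problem.

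The following notion lets us treat ideals and arbitrary subcategories together. Let $N\leq G$ be a closed normal subgroup. A \emph{$G/N$-ideal} is a triangulated subcategory which is closed under tensoring with $\Cont(G/H)$ for all closed $H\supseteq N$. For $N=1$ the localizing $G/N$-ideals are the localizing tensor ideals. For $N=G$ they are all the localizing subcategories.

By Segal's work, a prime $\fp$ of $\Rep(G)$ is given by a conjugacy class of pairs $s=(S,\fq)$, with $S$ a topologically cyclic subgroup and $\fq$ a suitable prime of~$\Rep(S)$. Let $\hh_s$ be $S$-equivariant K-theory with coefficients in the residue field of~$\fq$. The usual support of $A$ records for which~$s$ we have $\hh_s(A)\neq0$. We record, in addition, which simple representations $\sigma$ of the centralizer $Z_N(S)$ occur in~$\hh_s(A)$. This gives a support $\supp(A)$ in a set $\cX(G,N)$ of conjugacy classes of pairs $(s,\sigma)$, which maps onto $\Spec\Rep(G)$ with finite fibers (Definition~\ref{Def:supp}).

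\subsection*{Results for finite groups}
Write $\Kth_G(G)$ for the Grothendieck ring of conjugation-equivariant vector bundles on~$G$ under convolution, that is, the representation ring of the Drinfeld double.

\begin{Thm}
\label{Thm:intro-finite}
Let $G$ be a finite group. If $G$ is nilpotent, then $\cX(G,G)$ is a closed subset of $\Spec \Kth_G(G)$ and the support induces bijections
\begin{align*}
\{\text{localizing subcategories of }\Cell G\} &\overset{\sim}{\longrightarrow} \{\text{subsets of }\cX(G,G)\},\\
\{\text{thick subcategories of }\Cell G^c\} &\overset{\sim}{\longrightarrow} \{\text{specialization closed subsets of }\cX(G,G)\}.
\end{align*}
If $G$ is not nilpotent, then neither of the two lattices on the left is distributive.
\end{Thm}

Thus, for nilpotent~$G$, a cell algebra $B$ can be built from $A$ if and only if $\supp(B)\subseteq\supp(A)$. For the other groups we can locate exactly where the support stops classifying. We say that $\fp$ is \emph{tame} if its residue characteristic $\ell$ is zero or if $Z_N(S)$ has a normal $\ell$-complement. All primes are tame except for finitely many maximal ideals.

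\begin{Thm}[see Propositions \ref{Prop:product} and \ref{Prop:not-tame} and Theorem~\ref{Thm:minimal}]
\label{Thm:intro-local}
Let $G$ be any finite group and $N$ a normal subgroup. The lattice of localizing $G/N$-ideals of $\Cell G$ is a product of lattices indexed by $\Spec\Rep(G)$. The support identifies the factor at $\fp$ with the power set of the fiber of $\cX(G,N)$ over~$\fp$ if and only if $\fp$ is tame.
\end{Thm}

\subsection*{Results for compact Lie groups}
Theorem~\ref{Thm:intro-finite} is a special case of our main result. A subscript $0$ denotes the identity component.

\begin{Thm}[see Theorems \ref{Thm:classification} and \ref{Thm:converse}]
\label{Thm:main}
For a compact Lie group $G$ and a closed normal subgroup~$N$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item The support is a bijection from the localizing $G/N$-ideals of $\Cell G$ to the subsets of $\cX(G,N)$.
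\item The lattice of localizing $G/N$-ideals of $\Cell G$ is distributive.
\item The lattice of thick $G/N$-ideals of $\Cell G^c$ is distributive.
\item The group $\pi_0N$ is nilpotent and, for every $g\in G$, the centralizer $Z_N(g)$ acts on $Z_N(g)_0$ by inner automorphisms.
\end{enumerate}
In this case $\cX(G,N)$ is the Zariski spectrum of a finite commutative $\Rep(G)$-algebra, and its specialization closed subsets classify the thick $G/N$-ideals of $\Cell G^c$.
\end{Thm}

The substance of the theorem lies in the case $N\neq1$. For $N=1$ condition~(d) is empty, and we recover in particular the theorem and the conjectures of~\cite{DM24} (Remark~\ref{Rem:ideals}). For $N=G$, condition~(d) says that $\pi_0G$ is nilpotent and that any two commuting elements centralize a common maximal torus. It holds for products of finite nilpotent groups with tori, unitary groups and simply connected groups. It fails for $S_3$, $O(2)$ and~$SO(3)$. When (d) fails we do not describe the whole lattice.

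\subsection*{Methods and related work}
We work directly in $\KK^G$, with countable coproducts only. We let a convolution ring act centrally on $\KK^G$ and show that the resulting strata are minimal, following the scheme of Benson--Iyengar--Krause \cite{BIK11}. For the converse we realize certain summands of modular permutation representations by cell algebras. The proof that (b) or (c) forces $\pi_0N$ to be nilpotent uses one consequence of the classification of finite simple groups, quoted in Recollection~\ref{Rec:cyclic}.

Our residue objects are built as in Dell'Ambrogio--Stanley \cite{DS16}. The use of flag manifolds is the classical splitting principle, compare \cite{MNN17}. The blocks of $\Kth_G(G)$ were determined by Bonnaf\'e \cite{Bon14}, and Proposition~\ref{Prop:centre} is a variant of his computation. Treumann \cite{Tre15} connected these blocks to representations on modules over $p$-adic K-theory. The role of distributivity was brought out by Gratz and Stevenson \cite{GS22}. The closest analogue of Theorem~\ref{Thm:intro-finite} is their theorem that, in characteristic~$p$, the thick subcategories of $\mathrm D^{\mathrm b}(kG)$ form a distributive lattice exactly when $G$ is $p$-nilpotent~\cite{GS26}. See \cite{JS26} for schemes.

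\section{Tensor triangular preliminaries}
\label{sec:prelim}

Throughout, $G$ is a compact Lie group, $N$ is a normal subgroup, and all subgroups are closed. We write $\cT=\Cell G$ and $\unit=\mathbb C$, and $\alpha$ denotes the action on any $G$-algebra. Graded groups are $\bbZ/2$-graded. Compactness is meant in the countable sense of \cite{Del10,DM24}. The localizing $G/N$-ideal generated by $A$ is denoted $\LocN A$. It equals $\Loc{A\otimes \Cont(G/H)\mid H\supseteq N}$.

\subsection{Cell algebras}

\begin{Rec}
\label{Rec:KK}
We use the following standard facts; see \cite{MN06,Del10,Del14,DEM14}.
\begin{enumerate}[\rm(a)]
\item A compact smooth $G$-manifold $X$ is a finite $G$-CW complex \cite{Ill83}, so $\Cont(X)$ lies in the thick subcategory generated by the $\Cont(G/H)$ with $H$ an isotropy group of~$X$. If $X$ is closed, $\Cont(X)$ is dualizable with dual $\Cont_0(TX)$. The compact objects of $\cT$ form the rigid tensor subcategory $\cT^c=\Thick{\Cont(G/H)\mid H\leq G}$. For $\mathscr E\subseteq\cT^c$ we have $\Loc{\mathscr E}\cap\cT^c=\Thick{\mathscr E}$.
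\item The ring $\End(\unit)=\Rep(G)$ is finitely generated. Each $\Rep(H)$, and each $\Hom^*(A,B)$ with $A,B\in\cT^c$, is a finite $\Rep(G)$-module \cite{Seg68a,Seg68b}.
\item Restriction $\Res_H$ has the right adjoint $\Ind_H^G$, which is also a left adjoint if $H$ has finite index. Both functors are exact and $\Rep(G)$-linear, and they preserve coproducts, cell algebras and compact cell algebras. Moreover $A\otimes\Ind_H^GB\cong\Ind_H^G(\Res_HA\otimes B)$.
\item If $\mathbb S(\chi)$ is the unit circle of a one-dimensional representation~$\chi$, then $\Cont(\mathbb S(\chi))$ is the cone of $1-\chi\colon\unit\to\unit$, by the Thom isomorphism.
\item If $X$ is the flag manifold of a faithful representation, then $\unit$ is a retract of $\Cont(X)$, because the Dolbeault operator has index~$1$. The isotropy groups of $X$ are abelian.
\end{enumerate}
\end{Rec}

\subsection{Central actions and their strata}
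Let $Z$ be a countable commutative noetherian ring acting \emph{centrally} on~$\cT$, that is, by natural endomorphisms of the identity which commute with~$\Sigma$. For an endomorphism $x$ of~$A$, let $A/x$ be its cone and $A[x^{-1}]$ its mapping telescope. For $\fz\in\Spec Z$, let $A\kos\fz$ be the iterated cone on a finite set of generators of~$\fz$. It is annihilated by a power of~$\fz$. Let $A_\fz$ be the telescope along a sequence in $Z\smallsetminus\fz$ which contains each element infinitely often, so that $\Hom^*(C,A_\fz)=\Hom^*(C,A)_\fz$ for $C\in\cT^c$. The \emph{stratum} at $\fz$ is the localizing subcategory
\[
\cT_\fz:=\{A\mid A[x^{-1}]=0\text{ for all }x\in\fz,\text{ and every }x\notin\fz\text{ is invertible on }A\}.
\]
It contains $(A\kos\fz)_\fz$ for every~$A$. The next lemma is modelled on \cite{BIK11}. We prove it because we only have countable coproducts.

\begin{Lem}
\label{Lem:strata}
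\begin{enumerate}[\rm(a)]
\item If $x\in\End(A)$ and $A[x^{-1}]=0$, then $A\in\Loc{A/x}$.
\item Every localizing subcategory $\cL$ is generated by the $\cL\cap\cT_\fz$.
\item Let $Z'\to Z$ be a finite map of such rings, and $\fp\in\Spec Z'$. Every $A\in\cT_\fp$ is the direct sum of the objects $A_\fz\in\cT_\fz$, for the finitely many $\fz$ above~$\fp$. There are no nonzero maps between two distinct strata above~$\fp$.
\end{enumerate}
\end{Lem}

\begin{proof}
The quotient functor by a localizing subcategory preserves countable coproducts. In $\cT/\Loc{A/x}$ we therefore have $A\cong A[x^{-1}]=0$, which is~(a).

(b) Let $\cL'$ be generated by the $\cL\cap\cT_\fz$ and suppose $\cL'\neq\cL$. Call $A$ \emph{$I$-torsion} if $A[x^{-1}]=0$ for all $x\in I$. Choose an ideal $I$ maximal such that some $I$-torsion object $A\in\cL$ is not in~$\cL'$. For $x\notin I$ the cone $A/x$ is $(I,x)$-torsion, so $x$ is invertible on $A$ in $\cT/\cL'$. By~(a), no element of $I$ has this property. Hence $I$ is prime, and $A\cong A_I$ in~$\cT/\cL'$. This is absurd, since $A_I\in\cL\cap\cT_I$.

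(c) A $\fp$-local and $\fp$-torsion $Z$-module is the direct sum of its localizations at the primes $\fz$ above~$\fp$, and these are $\fz$-torsion. Apply this to $\Hom^*(C,A)$ for $C\in\cT^c$. If $\fz\neq\fz'$ lie above~$\fp$, choose $x\in\fz\smallsetminus\fz'$. For $A\in\cT_\fz$ and $B\in\cT_{\fz'}$ we get $\Hom^*(A,B)=\Hom^*(A[x^{-1}],B)=0$.
\end{proof}

For $Z=\Rep(G)$ the strata $\cT_\fp$ are tensor ideals. Put $\Kos(\fp):=\unit\kos\fp$. By~(a), every $A\in\cT_\fp$ lies in $\Loc{A\otimes\Kos(\fp)_\fp}$. By~(c), $\Res_HA$ is a finite sum of objects in the strata of $\Cell H$ above~$\fp$. Induction maps each of these strata into~$\cT_\fp$.

\begin{Prop}
\label{Prop:product}
The map $\cL\mapsto(\cL\cap\cT_\fp)_\fp$ is an isomorphism from the lattice of localizing $G/N$-ideals of $\cT$ to the product, over $\fp\in\Spec\Rep(G)$, of the lattices of those contained in~$\cT_\fp$.
\end{Prop}

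\begin{proof}
The join of the $\cL\cap\cT_\fp$ is $\cL$ by Lemma~\ref{Lem:strata}(b). Conversely, let $\cL$ be the join of a family $\cL_\fp\subseteq\cT_\fp$. Tensoring with $\Kos(\fp)_\fp\in\Loc\unit$ preserves $\cL_\fp$ and annihilates the other strata, so it maps $\cL$ into~$\cL_\fp$. Hence $\cL\cap\cT_\fp=\cL_\fp$.
\end{proof}

\section{Residue homology and supports}
\label{sec:support}

\subsection{Points}

\begin{Def}
A \emph{point} of $G$ is a pair $s=(S,\fq)$, where $S\leq G$ is abelian and $\fq$ is a prime of $\Rep(S)=\bbZ[\widehat S]$ such that the map $\phi_s\colon\Rep(S)\to k_s$ to the residue field is injective on the character group~$\widehat S$. We write $k=k_s$, and $\ell\geq0$ for its characteristic. For $H\supseteq S$, let $\fp_H(s)$ be the preimage of $\fq$ in~$\Rep(H)$. The group $G$ acts on its points by conjugation, and $G_s$ denotes the stabilizer of~$s$.
\end{Def}

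Since $\widehat S$ embeds in~$k^\times$, the group $S$ is topologically cyclic and $|\pi_0S|$ is invertible in~$k$. The following is essentially \cite[Prop.\,3.7]{Seg68a}.

\begin{Lem}
\label{Lem:points}
\begin{enumerate}[\rm(a)]
\item Let $s,s'$ be points, and embed $k_s$ and $k_{s'}$ in a common field. If $\phi_s$ and $\phi_{s'}$ then agree on~$\Rep(G)$, some element of $G$ conjugates $(S,\phi_s)$ to $(S',\phi_{s'})$.
\item The map $s\mapsto\fp_G(s)$ is a bijection from conjugacy classes of points to $\Spec\Rep(G)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For a representation $V$ of $G$ we have $\sum_i(-t)^i\phi_s(\Lambda^iV)=\prod_\chi(1-t\phi_s(\chi))$, where $\chi$ runs through the weights of $V|_S$. So the weights of $V|_S$ and of $V|_{S'}$ have the same images, with multiplicities. Taking $V$ faithful, we find $\phi_s(\widehat S)=\phi_{s'}(\widehat{S'})$. This defines an isomorphism $\theta\colon S\to S'$ with $\phi_s\theta^*=\phi_{s'}$, and $\theta^*(V|_{S'})\cong V|_S$ for all~$V$. If $g$ generates $S$ topologically, all characters of $G$ agree on $g$ and~$\theta(g)$. Hence $\theta$ is a conjugation.

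(b) Injectivity follows from~(a). By \cite[Prop.\,3.7]{Seg68a}, every prime comes from a prime $\fq$ of an abelian subgroup~$S$. If $S$ is minimal then $(S,\fq)$ is a point, because $\Rep(S)/(1-\chi)=\Rep(\ker\chi)$.
\end{proof}

\subsection{Residue homology}

\begin{Cons}
Let $s$ be a point. The local ring $\Rep(S)_\fq$ is regular. Choose a regular system of parameters $x_1,\dots,x_r\in\fq$ and put
\[
\kappa=\kappa_s:=(\unit/x_1\otimes\dots\otimes\unit/x_r)_\fq\in\Cell S,\qquad E_s:=\Ind_S^G\kappa_s .
\]
Then $\Kth^S_*(\kappa)$ is $k$ in degree zero, generated by the canonical map $\eta\colon\unit\to\kappa$. Define
\[
\hh_s(A):=\Kth^S_*(\Res_SA\otimes\kappa)\cong\Kth^G_*(A\otimes E_s).
\]
This functor is homological and preserves coproducts. An element $z\in Z_G(S)$ acts on it through the $S$-equivariant automorphism $\alpha_z\otimes\id_\kappa$.
\end{Cons}

\begin{Lem}
\label{Lem:residue}
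\begin{enumerate}[\rm(a)]
\item If $B\in\Cell S$ satisfies $B\cong B_\fq$ and $\Kth^S_*(B)=0$, then $B=0$.
\item For $B\in\Cell S$, every map $\unit\to B\otimes\kappa$ extends along~$\eta$, and $B\otimes\kappa$ is a direct sum of copies of $\kappa$ and~$\Sigma\kappa$.
\item $\hh_s(A)$ is a graded module over $k[\pi_0(Z_G(S)/S)]$.
\item $\hh_s(A\otimes B)=0$ if and only if $\hh_s(A)=0$ or $\hh_s(B)=0$. If $N$ acts trivially on~$B$, then $\hh_s(A\otimes B)$ is a sum of shifted copies of $\hh_s(A)$ as a $Z_N(S)$-module.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For $H\lneq S$ choose a character $\chi\neq1$ which is trivial on~$H$. Then $1-\chi$ is zero on $\Cont(S/H)$ and invertible on~$B$. So $B$ receives no nonzero maps from any of the generators.

(b) Let $\kappa_i=(\unit/x_i)_\fq$. As $\Kth^S_1(\kappa_i)=0$, the group $\End(\kappa_i)=\Hom(\unit/x_i,\kappa_i)$ embeds in $\Kth_0^S(\kappa_i)$. So $x_i$ is zero on~$\kappa_i$. It follows that $\fq$ annihilates $\kappa$, and that $\eta\otimes\id\colon\kappa\to\kappa\otimes\kappa$ has a retraction~$\mu$. Given $y\colon\unit\to B\otimes\kappa$, the map $\id_\kappa\otimes y$ followed by $\mu$ is the required extension. Extending the members of a homogeneous $k$-basis of $\Kth^S_*(B\otimes\kappa)$, we get a map to $B\otimes\kappa$ from a sum of shifts of~$\kappa$. It is invertible by~(a).

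(c) The action factors through $\pi_0Z_G(S)$ by homotopy invariance. An element $c\in S$ induces an inner automorphism of $A\rtimes S$, so it acts trivially on $\Kth^S_*(A)$. By the long exact sequences of the cones, it acts unipotently on~$\hh_s(A)$. Its order there divides $|\pi_0S|$, which is invertible in~$k$, so it acts trivially.

(d) Apply (b) to $\Res_SB$.
\end{proof}

If $\kappa'$ comes from other parameters, then $\kappa$ is a retract of $\kappa\otimes\kappa'$, and (b) gives $\kappa'\cong\kappa$. Thus conjugate points have isomorphic objects~$E_s$, and conjugation by $x\in G$ identifies $\hh_s$ with~$\hh_{xs}$. We also record Segal's localization theorem \cite[Prop.\,4.1]{Seg68b}. For a compact smooth $G$-manifold~$X$, it shows that restriction to the fixed points is an isomorphism
\begin{equation}
\label{eq:localization}
\hh_s(\Cont(X))\cong\hh_s(\Cont(X^S)).
\end{equation}
The right-hand side is $k\otimes\Kth^*(X^S)$ if $\Kth^*(X^S)$ is free.

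\begin{Prop}
\label{Prop:generation}
Let $\fp=\fp_G(s)$. Then $\cT_\fp=\Loc{E_s}$. The functor $\hh_s$ is nonzero on every nonzero object of~$\cT_\fp$, and it vanishes on $\cT_{\fp'}$ for $\fp'\neq\fp$.
\end{Prop}

\begin{proof}
Clearly $E_s\in\cT_\fp$. Let $A\in\cT_\fp$. We prove $A\in\Loc{E_s}$ by induction on the dimension and the number of components of~$G$. If $G=S$, then $A\in\Loc{A\otimes\kappa}\subseteq\Loc\kappa$ by Lemmas \ref{Lem:strata}(a) and~\ref{Lem:residue}(b). Otherwise, we claim that $A$ lies in the localizing subcategory generated by the $\Ind_J^G\Res_JA$ with $J\neq G$. For nonabelian $G$ this is Recollection~\ref{Rec:KK}(e). For abelian~$G$, choose $\chi\neq1$ trivial on~$S$. Then $1-\chi\in\fp$, so $A\in\Loc{A\otimes\Cont(\mathbb S(\chi))}$, and $\mathbb S(\chi)$ has isotropy $\ker\chi$. This proves the claim. Now $\Res_JA$ is a sum of objects in strata above~$\fp$, and the corresponding points of $J$ are $G$-conjugate to~$s$. So the induction hypothesis applies.

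If $\hh_s(A)=0$, then $\Res_SA\otimes\kappa=0$ and thus $A\otimes E_s=0$. Hence $A\otimes\Kos(\fp)_\fp=0$ and $A=0$. The last assertion holds because $\Rep(G)$ acts on $\hh_s$ through a map to a field with kernel~$\fp$.
\end{proof}

\subsection{The support}

\begin{Def}
\label{Def:supp}
Let $\Pi_N(S)$ be the image of $Z_N(S)$ in the finite group $\pi_0(Z_G(S)/S)$. Let $\cX(G,N)$ be the set of $G$-conjugacy classes of pairs $(s,\sigma)$, where $s$ is a point and $\sigma$ is an isomorphism class of simple $k_s[\Pi_N(S)]$-modules. The \emph{support} of $A\in\cT$ is
\[
\supp(A):=\{(s,\sigma)\in\cX(G,N)\mid\sigma\text{ is a composition factor of }\hh_s(A)\}.
\]
The support of a subcategory is the union of the supports of its objects.
\end{Def}

By Lemma~\ref{Lem:residue}(d), the objects supported in a given subset form a localizing $G/N$-ideal. In particular $\supp(\LocN A)=\supp(A)$.

\begin{Lem}
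\label{Lem:full}
Some compact object has support $\cX(G,N)$.
\end{Lem}

\begin{proof}
By~\eqref{eq:localization}, $\hh_s(\Cont(G/S))$ contains the $k$-valued functions on the set $\pi_0((G/S)^S)$. The group $\Pi_N(S)$ acts freely on this set, because $Z_G(S)$ is open in the normalizer of~$S$. So $\supp(\cT)=\cX(G,N)$, and it remains to find a compact generator of~$\cT$. By Recollection~\ref{Rec:KK}(e), $\cT$ is generated by objects induced from finitely many abelian subgroups, so we may assume that $G$ is abelian. For $H\leq G$ the group $HG_0/H$ is then a torus, so $\Cont(HG_0/H)\in\Thick\unit$ in $\Cell{HG_0}$ by Recollection~\ref{Rec:KK}(d). Inducing to~$G$, we see that the finitely many $\Cont(G/J)$ with $J$ open generate.
\end{proof}

\section{A central action of the convolution ring}
\label{sec:centre}

\subsection{Reduction to a finite normal subgroup}

\begin{Hyp}
\label{Hyp:F}
We are given a finite subgroup $F\leq N$, normal in~$G$, such that $Z_N(g)=Z_N(g)_0\cdot Z_F(g)$ for all $g\in G$.
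\end{Hyp}

Such an $F$ centralizes~$G_0$, and $Z_F(S)$ maps onto $\Pi_N(S)$ for every point~$s$. If $N$ is finite, we take $F=N$.

\begin{Lem}
\label{Lem:F}
If condition {\rm(d)} of Theorem~\ref{Thm:main} holds, then Hypothesis~\ref{Hyp:F} holds with $F$ nilpotent.
\end{Lem}

\begin{proof}
Let $C=Z_N(N_0)$, a normal subgroup of~$G$. It centralizes $G_0$, because it acts trivially on $\Lie N$ and on $\Lie(G/N)$. Condition~(d) for $g=1$ gives $N=N_0C$. So $C$ is a central extension of $\pi_0N$ by the center $Z(N_0)$, and is nilpotent.

We claim that $Z_N(g)=Z_N(g)_0Z_C(g)$. Let $n\in Z_N(g)$. By~(d) we may assume that $n$ centralizes a maximal torus $T'$ of~$Z_N(g)_0$. The centralizer of $T'$ in $N_0$ is a maximal torus $T$ of~$N_0$ \cite[Ch.\,IX, \S5.3]{Bou}. Thus $\Lie T'$ contains a regular element of $\Lie T$, and $g$ permutes the corresponding simple roots. These roots identify $T/Z(N_0)$ with a product of circles permuted by~$g$. Hence the $g$-fixed subgroup of $T/Z(N_0)$ is connected, and so equals the image of~$T'$. Write $n=tc$ with $t\in N_0$ and $c\in C$. Then $t$ centralizes $T'$, so $t\in T$, and the class of $t$ in $N/C=N_0/Z(N_0)$ is fixed by~$g$. Therefore $n\in T'C$, which proves the claim.

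The group $Z_C(g)$ depends only on $gG_0$. In every component of each of these finitely many groups, choose an element of finite order. Let $F\leq C$ be generated by these elements and their finitely many $G$-conjugates. It is finite, being nilpotent and generated by finitely many torsion elements, and it has the required property.
\end{proof}

\begin{Lem}
\label{Lem:torsion}
Assume Hypothesis~\ref{Hyp:F}. Let $s$ be a point with $\ell>0$ and let $M=Z_N(S)_0$. Then $\pi_1M$ has no $\ell$-torsion.
\end{Lem}

\begin{proof}
Suppose it has. By a theorem of Borel \cite{Bor61}, $M$ then contains commuting elements $t,t'$ of order~$\ell$ which lie in no common torus of~$M$. The group $S\langle t\rangle$ is topologically cyclic, because $\ell\nmid|\pi_0S|$. Hypothesis~\ref{Hyp:F}, applied to a generator, gives $t'=yf$ with $y\in Z_M(t)_0$ and $f\in F\cap M$. A maximal torus of $Z_M(t)_0$ containing $y$ is a maximal torus of $M$ containing~$t$. It also contains~$f$, which is central in~$M$. This is a contradiction.
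\end{proof}

\subsection{The convolution ring}

\begin{Cons}
\label{Cons:centre}
Let $F$ be a finite normal subgroup of~$G$. Let $\Kth_G(F)$ be the Grothendieck ring of finite-dimensional unitary representations $V=\bigoplus_{n\in F}V_n$ of $G$ with $gV_n=V_{gng^{-1}}$, under the graded tensor product. It is commutative, by the isomorphism $v\otimes w\mapsto nw\otimes v$ for $v\in V_n$. It is a finite $\Rep(G)$-algebra, being the sum of the modules $\Rep(Z_G(n))$ over the $G$-classes in~$F$.

Let $p_n$ be the projection onto~$V_n$. For any $G$-algebra~$A$, consider the equivariant $*$-homomorphism
\[
A\longrightarrow\End(V)\otimes A,\qquad a\longmapsto\sum_{n\in F}p_n\otimes\alpha_n(a).
\]
Followed by the Morita equivalence, it defines $z_V\in\KK^G(A,A)$. This is natural for equivariant $*$-homomorphisms. It is therefore natural on~$\KK^G$, whose morphisms are composites of such homomorphisms and of inverses of those that become invertible~\cite{Mey00}. The formula shows that $z_V$ is additive and multiplicative in~$V$, and that it commutes with tensoring by algebras on which $F$ acts trivially. So $\Kth_G(F)$ acts centrally on~$\cT$, extending the action of~$\Rep(G)$. If $F\leq N$, its strata are $G/N$-ideals.
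\end{Cons}

Let $s$ be a point. After restriction to~$S$, the map $z_V$ is a sum of terms indexed by the $S$-orbits in~$F$. If an orbit has stabilizer $H\neq S$, its term is unchanged by multiplication with any character of~$S/H$, so it vanishes after localizing at~$\fq$. A fixed point $n$ contributes $[V_n|_S]\cdot\alpha_n$. Hence $z_V$ acts on $\hh_s(A)$ as the element
\begin{equation}
\label{eq:psi}
\psi_s(V):=\sum_{n\in Z_F(S)}\phi_s(V_n|_S)\,n\ \in\ k[Z_F(S)]^{Z_G(S)} .
\end{equation}
The same formula gives the action on $\Kth^S_*(A)$ whenever this $\Rep(S)$-module is a $k$-vector space. Since $\phi_s$ annihilates representations induced from proper open subgroups, $\psi_s$ is a ring homomorphism. Its values are central in $k[Z_F(S)]$.

\begin{Ter}
Assume Hypothesis~\ref{Hyp:F}. A point $s$, or the prime $\fp_G(s)$, is \emph{tame} if $Z_F(S)$ has a normal subgroup $Q$ of order prime to~$\ell$ and of index a power of~$\ell$. Points with $\ell=0$ count as tame, with $Q=Z_F(S)$. If $F$ is nilpotent, all points are tame.
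\end{Ter}

\begin{Prop}
\label{Prop:centre}
Assume Hypothesis~\ref{Hyp:F}. For $(s,\sigma)\in\cX(G,N)$, let $\fz(s,\sigma)\subset\Kth_G(F)$ be the annihilator of $\sigma$ under~$\psi_s$. It is a prime above $\fp=\fp_G(s)$. If $\fp$ is tame, this assignment is a bijection from the fiber of $\cX(G,N)$ over $\fp$ to the set of primes $\fz$ above $\fp$ with $\cT_\fz\neq0$, and every nonzero object of $\cT_{\fz(s,\sigma)}$ has support $\{(s,\sigma)\}$.
\end{Prop}

\begin{proof}
The center $\mathscr C$ of $k[Z_F(S)]$ acts on $\sigma$ through a map $\omega_\sigma$ onto a field. So $\fz(s,\sigma)$ is a prime, and it lies above~$\fp$.

We first show that the image of $\psi_s$ spans $\mathscr C^{Z_G(S)}=k[Z_F(S)]^{Z_G(S)}$ over~$k$. Fix $n\in F$. Let $n_i=x_inx_i^{-1}$ represent the $Z_G(S)$-orbits of those conjugates of $n$ which centralize~$S$. On bundles supported on the class of~$n$, the coefficient of $n_i$ in~\eqref{eq:psi} is the ring homomorphism $\Rep(Z_G(n))\to k$ given by the conjugate of $(S,\phi_s)$ under~$x_i^{-1}$. Suppose that two of them agree. By Lemma~\ref{Lem:points}(a) there is $y\in Z_G(n)$ such that $x_jyx_i^{-1}$ fixes $(S,\phi_s)$. This element centralizes $S$ and conjugates $n_i$ to~$n_j$, so $i=j$. Distinct ring homomorphisms to a field are linearly independent, which gives the spanning.

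Now let $s$ be tame and $\fz(s,\sigma)=\fz(s,\sigma')$. Embed the targets of $\omega_\sigma$ and $\omega_{\sigma'}$ in one field so that $\omega_\sigma\psi_s=\omega_{\sigma'}\psi_s$. By Lemma~\ref{Lem:points}(a), after conjugating $\sigma'$ by an element of $G_s$ we may assume that the two resulting embeddings of $k$ coincide. Then $\omega_\sigma$ and $\omega_{\sigma'}$ agree on $\mathscr C^{Z_G(S)}$. The group $Z_G(S)$ acts on $\mathscr C$ through a finite quotient, so it is transitive on the primes above a given prime of the invariants. After a further conjugation we thus have $\ker\omega_\sigma=\ker\omega_{\sigma'}$. The $Z_F(S)$-orbit sums of the primitive central idempotents of the semisimple algebra $kQ$ belong to~$\mathscr C$, so $\Hom_{kQ}(\sigma,\sigma')\neq0$. The group $Z_F(S)/Q$ is trivial or an $\ell$-group, so it fixes a nonzero vector in this space. Hence $\sigma\cong\sigma'$, proving injectivity.

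Let $\fz$ lie above $\fp$ and $0\neq A\in\cT_\fz$. By Proposition~\ref{Prop:generation}, $\supp(A)$ is a nonempty subset of the fiber over~$\fp$. On $\hh_s(A)$, the elements of $\fz$ act locally nilpotently and the others act invertibly. So every composition factor has annihilator~$\fz$, and $\supp(A)$ is the single corresponding point. Every point of the fiber arises in this way, by Lemmas \ref{Lem:strata}(b) and~\ref{Lem:full}.
\end{proof}

\section{Stratification at the tame primes}
\label{sec:strat}

Assume Hypothesis~\ref{Hyp:F}, fix a tame point~$s$, and put $H:=QS$. Then $S$ is central in~$H$, and $[H:S]$ is invertible in~$k$. For $J\supseteq S$, let $\cT^J\subseteq\Cell J$ be the stratum at~$\fp_J(s)$. For $S\leq J'\leq J$ and $Y\in\cT^J$, let $Y_{J'}$ be the component of $\Res_{J'}Y$ in~$\cT^{J'}$. Note that $\hh_s(Y_{J'})=\hh_s(Y)$. We will prove minimality for $H$ and then carry it up to~$G$.

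\subsection{The semisimple case}
Apply Proposition~\ref{Prop:centre} to the group $H$ and its finite normal subgroup~$Q$. It splits $\cT^H$ into mutually orthogonal strata $\cT^H_\tau$, one for each simple $k[H/S]$-module~$\tau$. The component $Y_\tau$ of $Y\in\cT^H$ is nonzero if and only if $\tau$ occurs in~$\hh_s(Y)$. Put $E:=\Ind_S^H\kappa$. By Proposition~\ref{Prop:generation}, $E_\tau$ generates~$\cT^H_\tau$.

\begin{Lem}
\label{Lem:base}
If $0\neq Y\in\cT^H_\tau$, then $E_\tau\in\Loc Y$.
\end{Lem}

\begin{proof}
As $S$ is central, $\fq$ is the only prime of $\Rep(S)$ above~$\fp_H(s)$, by Lemma~\ref{Lem:points}. So $\Res_S$ maps $\cT^H$ to~$\cT^S$. The functor $\Phi:=\Kth^S_*\circ\Res_S$ detects isomorphisms in~$\cT^H$, by Lemma~\ref{Lem:residue}(a) and Proposition~\ref{Prop:generation}.

Call $B\in\cT^H$ \emph{reduced} if $\Res_SB$ is a sum of shifts of~$\kappa$. Then $\Phi(B)$ is a graded module over the semisimple algebra $k[H/S]$, and $\Phi(B_\tau)$ is its $\tau$-isotypic part by~\eqref{eq:psi}. The object $E$ is reduced, and $\Phi(E)$ is free on the class of $\unit\to\kappa\to\Res_SE$. Since $\Ind_S^H$ is left adjoint to $\Res_S$, Lemma~\ref{Lem:residue}(b) shows that for reduced $B$ every module map $\Phi(E)\to\Phi(B)$ comes from a morphism $E\to B$. The same then holds with $E$ replaced by its summand~$E_\tau$, or by a sum of shifts of~$E_\tau$.

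The composite of induction and restriction $\Rep(S)\to\Rep(H)\to\Rep(S)$ is multiplication by $[H:S]$. So we can choose the parameters $x_i$ to be restrictions of elements $y_i\in\fp_H(s)$. The object $Y':=Y\otimes\unit/y_1\otimes\dots\otimes\unit/y_r$ of $\Loc Y$ is nonzero by Lemma~\ref{Lem:strata}(a). It is reduced, because $\Res_SY'\cong\Res_SY\otimes\kappa$. Now $\Phi$ sends both of the objects
\[
\bigoplus_{\mathbb N}(E_\tau\oplus\Sigma E_\tau)\qquad\text{and}\qquad\bigoplus_{\mathbb N}(Y'\oplus\Sigma Y')
\]
to a countably infinite sum of copies of $\tau$ in each degree. An isomorphism between these modules comes from a morphism from the first object to the second, and this morphism is invertible.
\end{proof}

\subsection{Descent to subgroups}
Call an inclusion $J'\leq J$ of subgroups containing $S$ \emph{admissible} if $\Ind_{J'}^JY_{J'}\in\Loc Y$ for all $Y\in\cT^J$. A composite of admissible inclusions is admissible.

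\begin{Lem}
\label{Lem:admissible}
The inclusion $J'\leq J$ is admissible in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $J'$ is normal in $J$, and $J/J'$ is a circle or has prime order~$\ell$.
\item $J'=Z_J(S)$.
\item $J=MH$ and $J'=TH$, where $M=Z_N(S)_0$ and $T$ is a maximal torus of~$M$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) It suffices to show that $Y\otimes\Cont(J/J')\in\Loc Y$. Let $\chi$ be a character of $J$ with kernel~$J'$. Then $Y\otimes\Cont(\mathbb S(\chi))\in\Loc Y$ by Recollection~\ref{Rec:KK}(d), which settles the case of a circle. In the other case, $\mathbb S(\chi)$ is the mapping torus of a generator $\gamma$ acting on~$J/J'$. So $Y\otimes\Cont(\mathbb S(\chi))$ is a shift of the cone of $1-\gamma$ on $Y\otimes\Cont(J/J')$. The telescope of $1-\gamma$ vanishes, because $(1-\gamma)^\ell\in\ell\,\bbZ[\gamma]$ and $Y[\ell^{-1}]=0$. Now use Lemma~\ref{Lem:strata}(a).

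For (b) and (c) we use a Leray--Hirsch argument. Let $\fp'=\fp_{J'}(s)$ and $U=\Ind_{J'}^J(\unit_{\fp'})$, so that $\Ind_{J'}^JY_{J'}\cong Y\otimes U$. By~\eqref{eq:localization}, $\hh_s(U)$ is the localization at $\fp'$ of $\hh_s(\Cont((J/J')^S))$, on which $\Rep(J')=\Kth^0_J(J/J')$ acts by multiplication. On the component of a fixed point~$xJ'$, an element of $\Rep(J')$ acts as the sum of a nilpotent operator and a scalar, and this scalar vanishes exactly for the elements of $\fp_{J'}(x^{-1}s)$. The latter prime and $\fp'$ both lie above~$\fp_J(s)$, so they are equal or incomparable. The localization therefore keeps precisely those components for which $x^{-1}s$ is $J'$-conjugate to~$s$. In both cases $S$ is central in~$J'$, so these components make up the manifold $D=J_s/J'$. In case~(b), $D$ is finite. In case~(c), $H$ centralizes $M$ and $D=M/T$. Either way $\Kth^*(D)$ is free and even, so
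\[
\hh_s(U)=k\otimes\Kth^0(D).
\]
Suppose that the image of $\Rep(J')$ spans this space. Choosing $m$ elements which give a basis, we get a map $\unit^{m}\to U$ whose cone is annihilated by~$\hh_s$. Then $Y^{m}\cong Y\otimes U$ by Lemma~\ref{Lem:residue}(d) and Proposition~\ref{Prop:generation}. So it remains to prove the spanning.

In case~(b), the components of $\Rep(J')\to k^D$ are the ring homomorphisms given by the twists of $\phi_s$ by the elements of $J_s/Z_J(S)$. They are pairwise distinct by Lemma~\ref{Lem:points}(a) for the group~$J'$, hence linearly independent.

In case~(c), let $\lambda$ be a character of~$T$, and let $L_\lambda$ be the associated line bundle on~$M/T$. Extend $\lambda$ to $TS$ and induce it to~$TH$. As $TS$ is central in $TH$, of index invertible in~$k$, the result maps to a nonzero multiple of $L_\lambda$ in $k\otimes\Kth^0(M/T)$. By Lemma~\ref{Lem:torsion} there is a covering $\widetilde M\to M$, of degree $d$ invertible in~$k$, with $\pi_1\widetilde M$ torsion-free. For such a group, the line bundles associated with characters $\mu$ of the maximal torus generate $\Kth^0(M/T)$ additively \cite{Pit72}. Each $\mu^d$ descends to~$T$. Since $L_\mu-1$ is nilpotent, the binomial series expresses $L_\mu$ as a polynomial in $L_{\mu^d}$ over~$\bbZ[1/d]$. So the $L_\lambda$ span.
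\end{proof}

\begin{Cor}
\label{Cor:descent}
For every $A\in\cT^G$ we have $\Ind_H^GA_H\in\LocN A$.
\end{Cor}

\begin{proof}
The object $\Ind_{NS}^GA_{NS}$ is a summand of $A\otimes\Cont(G/NS)$, so it lies in $\LocN A$. It is therefore enough to show that $H\leq NS$ is admissible. Consider the chain
\[
H\ \leq\ TH\ \leq\ MH\ \leq\ Z_N(S)S\ \leq\ NS .
\]
The first inclusion is normal with a torus as quotient. By Hypothesis~\ref{Hyp:F} and tameness, the third is an equality or is normal with a finite $\ell$-group as quotient. So both are composites of inclusions as in Lemma~\ref{Lem:admissible}(a). The second and the fourth are cases (c) and~(b) of that lemma.
\end{proof}

\subsection{The classification}

\begin{Thm}
\label{Thm:minimal}
Assume Hypothesis~\ref{Hyp:F} and let $\fp=\fp_G(s)$ be tame. Then each $\cT_{\fz(s,\sigma)}$ is a minimal nonzero localizing $G/N$-ideal. The support is a bijection from the localizing $G/N$-ideals contained in $\cT_\fp$ to the subsets of the fiber of $\cX(G,N)$ over~$\fp$.
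\end{Thm}

\begin{proof}
Let $\fz=\fz(s,\sigma)$. Let $\Theta$ be the set of simple $k[H/S]$-modules which occur in the restriction to $Q$ of some $G_s$-conjugate of~$\sigma$. For $0\neq B\in\cT_\fz$, the composition factors of $\hh_s(B)$ are exactly these conjugates, by Proposition~\ref{Prop:centre}. Thus $(B_H)_\tau\neq0$ if and only if $\tau\in\Theta$.

Write $E=E^+\oplus E^-$ with $E^+=\bigoplus_{\tau\in\Theta}E_\tau$. For all $B\in\cT_\fz$ we have
\[
\Hom^*(B,\Ind_H^GE^-)=\Hom^*(B_H,E^-)=0
\]
by Lemma~\ref{Lem:strata}(c). Hence the $\fz$-component of $E_s=\Ind_H^GE$ is a summand of $\Ind_H^GE^+$. This component generates~$\cT_\fz$, by Proposition~\ref{Prop:generation}.

Let $0\neq A\in\cT_\fz$. Then $E^+\in\Loc{A_H}$ by Lemma~\ref{Lem:base}, so $\Ind_H^GE^+\in\LocN A$ by Corollary~\ref{Cor:descent}. Therefore $\LocN A=\cT_\fz$. The second assertion follows from Lemma~\ref{Lem:strata}(c) and Proposition~\ref{Prop:centre}.
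\end{proof}

\begin{Thm}
\label{Thm:classification}
Suppose that condition {\rm(d)} of Theorem~\ref{Thm:main} holds, and choose $F$ as in Lemma~\ref{Lem:F}. Then $(s,\sigma)\mapsto\fz(s,\sigma)$ identifies $\cX(G,N)$ with a closed subset of $\Spec\Kth_G(F)$. The support is a lattice isomorphism from the localizing $G/N$-ideals of $\cT$ to the subsets of $\cX(G,N)$, and from the thick $G/N$-ideals of $\cT^c$ to the specialization closed subsets.
\end{Thm}

\begin{proof}
All primes are tame. So $\cX(G,N)$ embeds in $\Spec\Kth_G(F)$ by Proposition~\ref{Prop:centre}, and the claim on localizing ideals follows from Proposition~\ref{Prop:product} and Theorem~\ref{Thm:minimal}.

Let $A\in\cT^c$, and let $I\subseteq\Kth_G(F)$ be the annihilator of~$\id_A$. Clearly $\supp(A)\subseteq V(I)$. If $\fz\supseteq I$, then $\End^*(A)_\fz\neq0$, and Nakayama's lemma gives $\Hom^*(A,(A\kos\fz)_\fz)\neq0$. So $(A\kos\fz)_\fz$ is a nonzero object of~$\cT_\fz$, and $\fz\in\supp(A\kos\fz)\subseteq\supp(A)$. Thus $\supp(A)=V(I)$ is closed. Taking $A$ as in Lemma~\ref{Lem:full}, we see that $\cX(G,N)$ is closed and that $\supp(A\kos\fz)=V(\fz)$ for every $\fz\in\cX(G,N)$.

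It follows that the supports of the thick $G/N$-ideals are exactly the specialization closed subsets. Such an ideal $\mathscr J$ is determined by its support, because $\mathscr J=\Loc{\mathscr J}\cap\cT^c$ and $\Loc{\mathscr J}$ is a localizing $G/N$-ideal with the same support.
\end{proof}

\begin{Exa}
Let $G=N=\bbZ/p$. Then $\Kth_G(G)=\bbZ[a,b]/(a^p-1,b^p-1)$, where $a$ is a faithful character and $b$ acts as a generator of~$G$. The subset $\cX(G,G)$ is cut out by $(a-1)(b-1)=0$. It consists of $\Spec\bbZ$ and two copies of $\Spec\bbZ[\zeta_p]$, meeting in one point of characteristic~$p$. The subcategory $\Loc\unit$ corresponds to $b=1$, and $\Loc{\Cont(G)}$ to $a=1$. Only the latter is a tensor ideal.
\end{Exa}

\begin{Rem}
\label{Rem:ideals}
For $N=1$ we have $\cX(G,1)=\Spec\Rep(G)$, and $\supp(A\otimes B)=\supp(A)\cap\supp(B)$ by Lemma~\ref{Lem:residue}(d). So $\Spc(\cT^c)\cong\Spec\Rep(G)$ by \cite[Thm.\,5.2]{Bal05}. The two tensor idempotents associated with a specialization closed subset have this subset and its complement as supports. Hence our support agrees with the countable Balmer--Favi support of~\cite{DM24}.
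\end{Rem}

\section{Failure of distributivity}
\label{sec:converse}

\subsection{Three subcategories}
Let $s$ be a point with $S$ finite and $\ell>0$. Then $\fp=\fp_G(s)$ is maximal, so $\Kos(\fp)\in\cT_\fp$. The object $\kappa$ is a summand of $\unit/\ell$, so $E_s$ is compact.

The group $Z_G(S)$ acts on $E_s=\Ind_S^G\kappa$ by right translations. As $\ell$ annihilates~$E_s$, we get a ring map $\bbZ_\ell[\pi_0Z_N(S)]\to\End(E_s)$. The isomorphism $\Kth^G_*(A\otimes E_s)\cong\hh_s(A)$ is restriction followed by evaluation at $1\in G$, and it turns right translation by $z$ into $\alpha_z\otimes\id$. Indeed, $\id\otimes\mathrm{ev}_z$ is the composite of $\alpha_z\otimes\mathrm{ev}_1$ with the diagonal action of~$z^{-1}$, and the latter fixes classes restricted from~$G$.

Let $e\in\bbZ_\ell[\pi_0Z_N(S)]$ be a primitive idempotent of augmentation~$1$. A $k[\pi_0Z_N(S)]$-module is annihilated by $e$ if and only if it has no trivial composition factor, and by $1-e$ if and only if it has only trivial ones. Split $E_s=E'\oplus E''$ according to $e$ and~$1-e$. Then
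\begin{equation}
\label{eq:pairing}
\Kth^G_*(A\otimes E')\cong e\,\hh_s(A),\qquad \Kth^G_*(A\otimes E'')\cong(1-e)\,\hh_s(A).
\end{equation}
Put $\cL'=\LocN{E'}$, $\cL''=\LocN{E''}$ and $\cU=\LocN{\Kos(\fp)}$.

\begin{Lem}
\label{Lem:obstruction}
We have $\cU\subseteq\cL'\vee\cL''$ and $\cU\cap\cL''=0$. Suppose that some $Y\in\cT_\fp$ satisfies $\Kth^G_*(Y)\neq0$ and $e\,\hh_s(Y)=0$. Then conditions {\rm(b)} and {\rm(c)} of Theorem~\ref{Thm:main} both fail.
\end{Lem}

\begin{proof}
The inclusion follows from Proposition~\ref{Prop:generation}. If $B$ is inflated from $\Cell{G/N}$, then $\Kth^G_*(B\otimes E'')=0$ by~\eqref{eq:pairing}. Inflated cell algebras are closed under tensor products, and the compact ones are closed under duals. So $\Hom^*(\Cont(G/J),\cL'')=0$ for all $J\supseteq N$. Since $\cU\subseteq\Loc{\Cont(G/J)\mid J\supseteq N}$, we get $\cU\cap\cL''=0$.

The functor $\Kth^G_*(Y\otimes-)$ vanishes on $\cL'$ by~\eqref{eq:pairing} and Lemma~\ref{Lem:residue}(d). It does not vanish on $\Kos(\fp)$, because $\Kth^G_*(Y)$ is a nonzero $\fp$-torsion module. Hence $\Kos(\fp)$ lies in $\cU\cap(\cL'\vee\cL'')$ but not in $(\cU\cap\cL')\vee(\cU\cap\cL'')$. By Recollection~\ref{Rec:KK}(a), the same holds for the thick $G/N$-ideals generated by the compact objects $\Kos(\fp)$, $E'$ and~$E''$.
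\end{proof}

The first assertion of the lemma already completes the proof of Theorem~\ref{Thm:intro-local}.

\begin{Prop}
\label{Prop:not-tame}
Let $G$ be finite and $F=N$. If the support is injective on the localizing $G/N$-ideals contained in~$\cT_\fp$, then $\fp$ is tame.
\end{Prop}

\begin{proof}
We may assume $\ell>0$. The support of $\cU$ is the single point $(s,k)$ given by the trivial module. Since $\cU\vee\cL''\neq\cL''$, this point is not in $\supp(\cL'')$. Using~\eqref{eq:pairing} twice, we get
\[
(1-e)\,\hh_s(E')\cong\Kth^G_*(E'\otimes E'')\cong e\,\hh_s(E'')=0 .
\]
So $\hh_s(E')$ has only trivial composition factors. It is nonzero by Proposition~\ref{Prop:generation}, because $\Kth^G_*(E')=e\,\hh_s(\unit)\neq0$. It is also projective over $k[\Pi_N(S)]$. Indeed, $\hh_s(E_s)$ is a direct sum indexed by the $S$-orbits in~$G/S$, only the fixed points contribute, and $\Pi_N(S)$ permutes these freely. The elements of order prime to $\ell$ thus generate a normal subgroup of $\Pi_N(S)$ which acts trivially on a nonzero projective module. Its order must be prime to~$\ell$, so it is a normal $\ell$-complement. As the kernel $N\cap S$ of $Z_N(S)\to\Pi_N(S)$ has order prime to~$\ell$, the point $s$ is tame.
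\end{proof}

\subsection{Realizing permutation modules}

\begin{Ter}
Let $L$ be a compact Lie group, $\Xi$ a finite $L$-set, and $\eps$ an equivariant idempotent matrix on~$\bbF_\ell\Xi$. Its image $W$ is called an \emph{$\ell$-permutation module}. If $u\in L$ has $\ell$-power order, the submatrix of $\eps$ indexed by the fixed points $\Xi^u$ is again idempotent. Its image $W(u)$ is a $Z_L(u)$-module, the \emph{Brauer quotient}. It is isomorphic to $W^{\langle u\rangle}$ modulo the transfers from proper subgroups of $\langle u\rangle$ \cite{Bro85}. We call $(W,u)$ a \emph{witness} for $L$ at $\ell$ if $W$ has no trivial composition factor and $W(u)^{Z_L(u)}\neq0$.
\end{Ter}

\begin{Prop}
\label{Prop:realization}
Let $S=\langle g\rangle\leq G$ be finite of order prime to~$\ell$. Suppose that $L:=Z_N(S)S$ has a witness $(W,u)$ at~$\ell$, with $S$ acting trivially on~$\Xi$. Then conditions {\rm(b)} and {\rm(c)} of Theorem~\ref{Thm:main} both fail.
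\end{Prop}

\begin{proof}
Embed the ring generated by the complex roots of unity of the order of $gu$ into the ring of integers $(\mathcal O,\fm)$ of a finite extension of~$\mathbb Q_\ell$. Evaluation at~$g$, reduced modulo~$\fm$, defines a point $s=(S,\fq)$. Put $\fp_L=\fp_L(s)$. We construct an object as in Lemma~\ref{Lem:obstruction}.

\emph{Step 1: lifting the idempotent.} The convolution ring $\Lambda=\Kth^0_L(\Xi\times\Xi)$ is a finite $\Rep(L)$-algebra. It acts on the object $\Cont(\Xi)$ of $\KK^L$, and so on $\mathcal M=\Kth^0_L(\Xi)$. For $v\in\{1,u\}$, taking the trace of $gv$ on the fibers over fixed points gives a ring map and a compatible module map
\[
t_v\colon\Lambda\to\End_{Z_L(v)}(\mathcal O\Xi^v),\qquad t_v\colon\mathcal M\to(\mathcal O\Xi^v)^{Z_L(v)} .
\]
The traces of $gu$ and of $g$ are congruent modulo~$\fm$. So these maps extend to the $\fp_L$-adic completions $\widehat\Lambda$ and~$\widehat{\mathcal M}$, and modulo $\fm$ the matrix $t_u(\lambda)$ is the submatrix of $t_1(\lambda)$ indexed by~$\Xi^u$. Trivial bundles on the orbits of $\Xi\times\Xi$ show that $\eps$ lies in the image of $t_1$ modulo~$\fm$. As $\widehat\Lambda$ is finite over a complete local ring, $\eps$ lifts to an idempotent $\tilde\eps\in\widehat\Lambda$.

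We claim that $\tilde\eps\widehat{\mathcal M}\neq0$. Invariants of permutation modules have the orbit sums as a basis, so they commute with reduction modulo~$\fm$. As $W(u)^{Z_L(u)}\neq0$, the operator $t_u(\tilde\eps)$ is therefore nonzero on $(\mathcal O\Xi^u)^{Z_L(u)}$. It remains to see that $t_u(\mathcal M)$ spans these invariants over the fraction field. For this we may assume $\Xi=L/J$, so that $\mathcal M=\Rep(J)$. The coordinate of $t_u$ at a fixed point $xJ$ is evaluation at $x^{-1}gux$. Distinct $Z_L(u)$-orbits give distinct conjugacy classes of~$J$, hence linearly independent functionals. This proves the claim.

\emph{Step 2: an $L$-algebra.} A power of $\fp_L$ annihilates $\Cont(\Xi)\otimes\Kos(\fp_L)$, so $\widehat\Lambda$ acts on this object. Let $B$ be the image of~$\tilde\eps$. The long exact K-theory sequences of the successive cones consist of finite $\Lambda$-modules. Completing them and applying~$\tilde\eps$, we deduce from Step~1 and Nakayama's lemma that $\Kth^L_*(B)\neq0$. On the other hand, $\widehat\Lambda$ acts through $t_1$ on
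\[
\hh_s(\Cont(\Xi)\otimes\Kos(\fp_L))=k\Xi\otimes_k\hh_s(\Kos(\fp_L)).
\]
Thus $\hh_s(B)=W\otimes_{\bbF_\ell}\hh_s(\Kos(\fp_L))$. The second factor has only trivial composition factors, so $\hh_s(B)$ has no trivial composition factor over~$Z_N(S)$.

\emph{Step 3: induction.} Let $Y=\Ind_L^GB\in\cT_\fp$. Then $\Kth^G_*(Y)=\Kth^L_*(B)\neq0$. Choose a finite $(L\times L)$-CW structure on~$G$. Its skeleta exhibit $\Res_LY$ as a finite iterated extension of shifts of objects
\[
Y_x=\Ind_{J}^L\Res_{J}({}^xB),\qquad J=L\cap xLx^{-1}\quad(x\in G).
\]
The conjugate ${}^xB$ lies in the stratum of the point $xs$ of $xLx^{-1}$. This point has no other conjugates in $xLx^{-1}$, because $S$ is central in~$L$. By Lemma~\ref{Lem:points}, $Y_x$ is therefore zero unless $xSx^{-1}\leq J$, and in that case it lies in the stratum at~$\fp_L(xs)$. Hence $\hh_s(Y_x)=0$ unless $xs=s$. If $xs=s$, then $x$ normalizes $L$ and $Z_N(S)$, and $\hh_s(Y_x)$ is the conjugate of $\hh_s(B)$ by~$x$. So no $\hh_s(Y_x)$ has a trivial composition factor, and $e\,\hh_s(Y)=0$. Now apply Lemma~\ref{Lem:obstruction}.
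\end{proof}

\subsection{Existence of witnesses}

\begin{Rec}
\label{Rec:cyclic}
We quote two results on finite groups.
\begin{enumerate}[\rm(a)]
\item Every finite simple group has a nontrivial cyclic Sylow subgroup \cite[Thm.\,4.9]{KLST90}. This rests on the classification.
\item Suppose that the Sylow $\ell$-subgroups are cyclic and nontrivial, and work over a splitting field. The simple modules of the principal block are the edges of its Brauer tree. The modular constituents of the character at a vertex are edges containing that vertex. By Green \cite{Gre74}, there is a walk $v_0,v_1,v_2,\dots$ in the tree, starting at the trivial character, such that the $i$-th syzygy $\Omega^i$ of the trivial module lifts to a lattice with character~$v_i$ and has as its top the edge joining $v_i$ to~$v_{i+1}$.
\end{enumerate}
\end{Rec}

\begin{Lem}
\label{Lem:witness}
Every finite group $\Pi$ which is not nilpotent has a witness at some prime.
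\end{Lem}

\begin{proof}
A witness for a quotient of $\Pi$ gives one for~$\Pi$: inflate $W$ and lift $u$ to an element of $\ell$-power order. So does a witness $(W,u)$ for a normal subgroup~$\Delta$. Indeed, $\Ind_\Delta^\Pi W$ restricts on $\Delta$ to a sum of conjugates of~$W$, and its Brauer quotient at $u$ has $\Ind_{Z_\Delta(u)}^{Z_\Pi(u)}W(u)$ as a summand. By induction we may thus assume that all proper quotients and all proper normal subgroups of $\Pi$ are nilpotent.

Suppose that $\Pi$ is not simple. Then it is solvable, so it has a normal subgroup $\Delta$ of prime index~$r$, and $\Delta$ is nilpotent. As $\Pi$ is not nilpotent, some element of $r$-power order acts nontrivially on the Sylow $\ell$-subgroup $P$ of $\Delta$ for some $\ell\neq r$. It then acts nontrivially on the Frattini quotient of~$P$. Since proper quotients of $\Pi$ are nilpotent, it follows that $\Delta=P$ is abelian. Choose $u\in P$ which is not central in~$\Pi$, so that $Z_\Pi(u)=P$. Let $W$ be the augmentation kernel of $\bbF_\ell[\Pi/P]$. Then $W(u)=W$, and $(W,u)$ is a witness.

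Suppose now that $\Pi$ is simple, hence perfect. Choose $\ell$ with a nontrivial cyclic Sylow subgroup $P=\langle u\rangle$, and let $W=\Omega^2(\bbF_\ell)$. The restriction of $W$ to $P$ is the sum of $\bbF_\ell$ and a free module. As $W$ is a summand of $\Ind_P^\Pi\Res_PW$, it is an $\ell$-permutation module. The form of the restriction also gives
\[
W(u)\cong\widehat{\mathrm H}^0(P,W)\cong\widehat{\mathrm H}^{-2}(P,\bbF_\ell)\cong P/P^\ell ,
\]
on which $Z_\Pi(u)$ acts trivially. Finally, the top of $\Omega^1$ is nontrivial because $\mathrm H^1(\Pi,\bbF_\ell)=0$. So the first two edges of Green's walk are different, and $v_2\notin\{v_0,v_1\}$. The trivial module is the edge joining $v_0$ to~$v_1$, hence it is not a composition factor of~$W$.
\end{proof}

\begin{Thm}
\label{Thm:converse}
If condition {\rm(d)} of Theorem~\ref{Thm:main} fails, then so do {\rm(b)} and~{\rm(c)}.
\end{Thm}

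\begin{proof}
Suppose first that $\pi_0N$ is not nilpotent. It has a witness by Lemma~\ref{Lem:witness}. An element of $\ell$-power order in $\pi_0N$ lifts to one in~$N$, so $N$ has a witness too. Apply Proposition~\ref{Prop:realization} with $S=1$.

Suppose next that some $n\in Z_N(g)$ acts on $M=Z_N(g)_0$ by an automorphism which is not inner. The closure of $\langle g\rangle$ contains an increasing sequence of finite cyclic subgroups with dense union. Their centralizers in $N$ are eventually equal to~$Z_N(g)$, so we may assume that $S=\langle g\rangle$ is finite. Put $L=Z_N(S)S$ and $\Xi=L/MS$. Choose a prime $\ell$ not dividing $|S|\cdot|\Xi|$, and let $W$ be the augmentation kernel of~$\bbF_\ell\Xi$.

An automorphism of $M$ which preserves every conjugacy class preserves every highest weight, and so is inner. Hence the elements of $M$ whose class is moved by $n$ form a nonempty open set. It contains an element $u$ of $\ell$-power order, because such elements are dense in every torus. Then $Z_L(u)$ does not meet $nMS$, so it has at least two orbits on~$\Xi$. As $W(u)=W$, the pair $(W,u)$ is a witness, and Proposition~\ref{Prop:realization} applies.
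\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:main} and \ref{Thm:intro-finite}]
Condition (d) implies (a), (b), (c) and the last assertion, by Theorem~\ref{Thm:classification}. The support preserves joins, so (a) implies~(b). Each of (b) and (c) implies (d), by Theorem~\ref{Thm:converse}. For Theorem~\ref{Thm:intro-finite}, take $F=N=G$.
\end{proof}

We end by determining the groups for which $\Spec\Rep(G)$ itself classifies all localizing subcategories. The `if' part goes back to Rosenberg and Schochet \cite{RS86}.

\begin{Cor}
Every localizing subcategory of $\Cell G$ is a tensor ideal if and only if $G$ is connected and $\pi_1G$ is torsion-free.
\end{Cor}

\begin{proof}
Take $N=G$. If $G$ is connected with torsion-free fundamental group, then centralizers of elements are connected \cite{Bor61}. So Hypothesis~\ref{Hyp:F} holds with $F=1$, and by Theorem~\ref{Thm:minimal} every localizing subcategory is generated by some of the tensor ideals~$\cT_\fp$.

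Conversely, suppose that all localizing subcategories are ideals. Then $\Cont(G/G_0)\in\Loc\unit$, so $\pi_0G$ acts trivially on the rational K-theory of this algebra, and $G$ is connected. The lattice of localizing subcategories is distributive by the case $N=1$ of Theorem~\ref{Thm:main}. Hence (d) holds for $N=G$. Lemma~\ref{Lem:F}, together with Lemma~\ref{Lem:torsion} for $S=1$ and all primes~$\ell$, shows that $\pi_1G$ is torsion-free.
\end{proof}

\end{document}
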